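\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title{Periodicity of coarsely planar graphs via 2-ended strips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a quasi-transitive graph which is quasi-isometric to a planar graph admits a free group action with finitely many orbits if and only if it is unimodular. The main new case is that of the hyperbolic plane, which we handle by cutting and regluing along 2-ended strips. The corresponding statement for 4-dimensional hyperbolic space is false.

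Moreover, we settle three problems of Georgakopoulos \& Wendland. The number of orbits cannot be bounded in terms of the degree, even for cubic, 2-ended, vertex-transitive graphs, and every 2-ended vertex-transitive graph decomposes into perfect matchings.
\end{abstract}

\section{Introduction}

Eskin, Fisher \& Whyte \cite{EFW} showed that a vertex-transitive graph need not be quasi-isometric to any Cayley graph. When it is, one would like to describe the graph itself by means of a group, and not only its coarse geometry. A graph $G$ is \emph{$n$-Cayley} if some subgroup of $\Aut(G)$ acts freely on $V(G)$ with $n$ orbits. We call $G$ \emph{periodic} if it is $n$-Cayley for some finite $n$. Such a graph is specified exactly by a group and a finite list of labelled edges. Georgakopoulos \& Wendland \cite{GW}, who aim at a complete description of the 2-ended vertex-transitive graphs, ask how large $n$ has to be for those.

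Our main result determines when a finite $n$ exists in a much larger class. A periodic graph is \emph{quasi-transitive}, i.e.\ $\Aut(G)$ has finitely many orbits of vertices. It is also \emph{unimodular}, i.e.\ $\Aut(G)$ has a bi-invariant Haar measure. By a \emph{surface group} we mean the fundamental group of a closed orientable surface of genus at least 1.

\begin{theorem}\label{main}
Let $G$ be a connected, locally finite, quasi-transitive graph which is quasi-isometric to a planar graph. Then $G$ is periodic if and only if it is unimodular. In that case, a free product of finitely many surface groups and infinite cyclic groups acts freely on $G$ with finitely many orbits.
\end{theorem}

MacManus \cite{Mac1,Mac2} determined the coarse geometry of these graphs, showing in particular that they are quasi-isometric to planar Cayley graphs. Theorem~\ref{main} passes from this coarse description to an exact one. Two cases were known. For graphs quasi-isometric to trees it follows from the work of Bass \& Kulkarni \cite{BK} on tree lattices. For graphs of at most quadratic growth it is due to Seifter \& Trofimov \cite{ST}.

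We are not aware of an earlier result for graphs quasi-isometric to the hyperbolic plane $\HH^2$. There $\Aut(G)$ is virtually an extension of a surface group by a compact group, which can be infinite, and the difficulty is to lift the surface relation. We lift the group of a subsurface, which is free, and then repair the relation along a 2-ended strip. This uses the low dimension in an essential way: there are unimodular vertex-transitive graphs quasi-isometric to $\HH^4$ that are not periodic (Proposition~\ref{H4}).

A colouring or orientation of $G$ is \emph{periodic} if the automorphisms preserving it have finitely many orbits of vertices. As a first application we obtain

\begin{corollary}\label{finite}
Let $G$ be a unimodular graph as in Theorem~\ref{main}. For every $r$, there is a regular covering from $G$ onto a finite graph that restricts to an isomorphism on each ball of radius $r$. In particular, $G$ has a periodic proper vertex-colouring and a periodic orientation.
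\end{corollary}

This applies to every unimodular quasi-transitive graph that excludes a minor, since such graphs are quasi-isometric to planar ones \cite{EG}. Esperet, Giocanti \& Legrand-Duchesne \cite{EGL} asked whether periodic proper colourings and orientations always exist. Abrishami et al.\ \cite{AEGHKM} gave counterexamples, including one of treewidth 2. Positive answers were known for graphs of bounded pathwidth \cite{AEGHKM} and for 1-ended planar graphs \cite{Wai}. By Corollary~\ref{finite}, every coarsely planar counterexample is non-unimodular.

\medskip
Answering a question of Watkins, Georgakopoulos \& Wendland constructed a cubic, 2-ended, vertex-transitive graph which is not 1-Cayley. They asked whether every such graph is 1-Cayley or 2-Cayley \cite[Problem~6.2]{GW}. They also expected that in degree $k$ some number $f(k)$ of orbits always suffices, and asked for bounds on it \cite[Problem~6.3]{GW}. No such number exists, and so Theorem~\ref{main} cannot be made uniform in the degree.

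\begin{theorem}\label{unbounded}
For every $k\geq 3$ and every $n$, there is a $k$-regular, 2-ended, vertex-transitive graph which is not $m$-Cayley for any $m\leq n$.
\end{theorem}

The same authors proved that cubic, 2-ended, vertex-transitive graphs are 3-edge-colourable, and asked about higher degrees \cite[Problem~6.4]{GW}. Our answer is positive, and extends to many 1-ended graphs.

\begin{theorem}\label{colour}
Let $G$ be a connected, $k$-regular, vertex-transitive graph. Suppose that $G$ is 2-ended, or non-unimodular, or a Cayley graph of a group that maps onto $\Z$ or onto the infinite dihedral group. Then $E(G)$ decomposes into $k$ perfect matchings.
\end{theorem}

We have not been able to prove this for all infinite vertex-transitive graphs (Section~\ref{open}), and our method does not apply to the well-known problem for finite cubic Cayley graphs \cite{ALZ}.

\section{Preliminaries}

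All graphs, except for trees that index decompositions, are simple and locally finite. Let $G$ be connected. With the topology of pointwise convergence, $\Aut(G)$ is a totally disconnected, locally compact group, and the setwise stabiliser of each finite non-empty set of vertices is compact and open. A \emph{uniform lattice} is a discrete cocompact subgroup. If $G$ is quasi-transitive, then every torsion-free uniform lattice of $\Aut(G)$ acts freely on $V(G)$ with finitely many orbits. Conversely, a subgroup acting in this way is a uniform lattice. A locally compact group containing a uniform lattice is unimodular, which gives the easy direction of Theorem~\ref{main}.

A \emph{tree-decomposition} of $G$ is a family of \emph{parts} $V_t\subseteq V(G)$, indexed by the vertices of a tree $T$, such that each edge of $G$ lies in some part, and the parts containing any given vertex form a non-empty subtree. The sets $V_t\cap V_{t'}$ with $tt'\in E(T)$ are the \emph{adhesion sets}. We write $\Gamma_t$ and $\Gamma_e$ for stabilisers of vertices and edges of $T$.

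\begin{theorem}[\cite{Mac1,Mac2}]\label{decomp}
Let $G$ be a connected quasi-transitive graph which is quasi-isometric to a planar graph, and let $\Gamma=\Aut(G)$. There is a tree-decomposition $(V_t)_{t\in V(T)}$ of $G$ with non-empty parts and finite adhesion sets, and an action of $\Gamma$ on $T$ without inversions satisfying $\gamma V_t=V_{\gamma t}$, such that
\begin{enumerate}
\item there are finitely many orbits of edges of $T$, and each $\Gamma_e$ is compact and open;
\item if $V_t$ is infinite, then $\Gamma_t$ has finitely many orbits on $V_t$, and $G[V_t]$ is connected and quasi-isometric to the Euclidean plane $\EE^2$ or to $\HH^2$.
\end{enumerate}
\end{theorem}

MacManus proves that $G$ is accessible and identifies its 1-ended parts. The other properties are the standard ones of the canonical decomposition of an accessible graph \cite{HLMR,KM}. We will also use the following.

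\begin{theorem}\label{rigid}
Let $H$ be a compactly generated, totally disconnected, locally compact group which is quasi-isometric to $\EE^2$ or $\HH^2$. Then some open finite-index subgroup of $H$ maps onto a surface group with compact open kernel.
\end{theorem}

For $\EE^2$ this follows from Trofimov's theorem \cite{Tro,KM}: the quotient of $H$ by some compact open normal subgroup is virtually nilpotent, and it is virtually $\Z^2$ as it has quadratic growth. For $\HH^2$, the group $H$ acts continuously, properly and cocompactly by isometries on $\HH^2$, by work of Tukia, Gabai, Casson \& Jungreis and Hinkkanen; see \cite{Cor}. A profinite group has finite image in a Lie group. Hence the kernel of this action is open and compact, and the image is discrete and cocompact, so virtually a surface group.

\section{Proof of Theorem~\ref{main}}

We first prove a lemma about 2-ended strips. We use it to find a uniform lattice in the stabiliser of each infinite part, and then assemble these lattices along $T$.

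\subsection{Translations of a strip}

The next lemma says that two translations of a strip that differ by a compact group have conjugate powers. The first step of its proof is Kitchens' theorem \cite{Kit} that group shifts are of finite type; we recall the short argument.

\begin{lemma}\label{strip}
Let $S$ be a disjoint union of finite sets $S_i$, $i\in\Z$, and let $K$ be a closed subgroup of $\prod_i\Sym(S_i)$. Let $t_1,t_2$ be permutations of $S$ that normalise $K$, map each $S_i$ onto $S_{i+1}$, and satisfy $t_1K=t_2K$. Then $t_1^m=k\,t_2^m\,k^{-1}$ for some $m\geq1$ and $k\in K$.
\end{lemma}

\begin{proof}
Call the $S_i$ \emph{layers}, and write $S[i,j]:=S_i\cup\dots\cup S_j$. For $n\geq 1$, let $A_n$ be the group of restrictions to $S_0$ of those elements of $K$ that fix $S[-n,-1]$ pointwise. These finite groups decrease, so there is $N$ with $A_n=A_N$ for all $n\geq N$. Conjugation by powers of $t_1$ gives the same statement at every layer. We claim that
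\begin{equation}\label{markov}
\begin{minipage}{0.85\textwidth}
if $w\in\prod_i\Sym(S_i)$ agrees with some element of $K$ on every union of $N+1$ consecutive layers, then $w\in K$.
\end{minipage}
\end{equation}
Suppose that $w$ agrees with $k\in K$ on $S[i,j]$, where $j-i\geq N$, and with $k'\in K$ on $S[j+1-N,j+1]$. Then $k^{-1}k'$ fixes $S[j+1-N,j]$ pointwise. As $A_N=A_{j+1-i}$, some $k''\in K$ fixes $S[i,j]$ pointwise and agrees with $k^{-1}k'$ on $S_{j+1}$. So $w$ agrees with $kk''$ on $S[i,j+1]$. By induction, $w$ agrees with an element of $K$ on each finite set, and \eqref{markov} follows as $K$ is closed.

The permutations $t_2^{-j}t_1^{j}$ lie in $K$, and so they have only finitely many restrictions to $S[0,N-1]$. Choose multiples $j<j'$ of $N$ that give the same restriction, and let $m:=j'-j\geq N$. Then $t_1^m$ and $t_2^m$ agree on $t_1^jS[0,N-1]$. After shifting the numbering of the layers, we may assume that they agree on $S[0,N-1]$.

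For $i\in\Z$, let $k_i:=t_1^{im}t_2^{-im}\in K$. Define a permutation $k$ of $S$ by letting it agree with $k_i$ on $S[im,(i+1)m-1]$. Then $k\,t_2^m=t_1^m\,k$. The permutation $t_1^mt_2^{-m}$ fixes $S[m,m+N-1]$ pointwise, so $k_{i+1}=t_1^{im}(t_1^mt_2^{-m})t_2^{-im}$ agrees with $k_i$ on $S[(i+1)m,(i+1)m+N-1]$. As $m\geq N$, it follows that $k$ agrees with $k_i$ on $S[im,(i+1)m+N-1]$. Any $N+1$ consecutive layers lie in one of these sets, so $k\in K$ by \eqref{markov}.
\end{proof}

\subsection{Lattices for the 1-ended parts}

When $G$ is itself quasi-isometric to a plane, we will apply the following with $U=V(G)$.

\begin{proposition}\label{surface}
Let $G$ be a connected graph, and let $U\subseteq V(G)$ be a non-empty set such that each component of $G-U$ has finitely many neighbours in $U$. Let $H$ be the setwise stabiliser of $U$ in $\Aut(G)$. Suppose that $H$ has finitely many orbits on $U$, and that an open finite-index subgroup $H_0$ of $H$ admits a homomorphism $\pi$ onto a surface group $\Sigma$ with compact open kernel $K$. Then $H$ contains a uniform lattice isomorphic to a surface group.
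\end{proposition}

\begin{proof}
Let $\Sigma$ act freely and cocompactly by isometries on $X=\EE^2$ or $\HH^2$. Fix a non-separating simple closed geodesic $c$ of the surface $X/\Sigma$, and a lift $\ell\subset X$ of $c$. The stabiliser of $\ell$ in $\Sigma$ is an infinite cyclic group $\langle a\rangle$.

\medskip\noindent\emph{Step 1: placing $G$ in the plane.}
The stabiliser in $H_0$ of a vertex of $U$ is compact. So is the stabiliser of a component of $G-U$, as it preserves a finite non-empty set of neighbours. Since $\Sigma$ is torsion-free, these stabilisers lie in $K$. Choosing one point of $X$ for each orbit of vertices of $U$, and one for each orbit of components, we obtain a map $p:V(G)\to X$ which is constant on each component of $G-U$ and satisfies
\[
p(\gamma v)=\pi(\gamma)\,p(v)\qquad\text{for all }\gamma\in H_0,\ v\in V(G).
\]
We choose these points off the lifts of $c$. The set $p(U)$ consists of finitely many $\Sigma$-orbits. Each fibre of $p|_U$ is a finite union of $K$-orbits, and hence finite. The edges meeting $U$ form finitely many $H_0$-orbits, so there is $\rho>0$ such that $d(p(u),p(v))\leq\rho$ for every edge $uv$ of $G$.

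\medskip\noindent\emph{Step 2: choosing lines that are far apart.}
The elements $g\in\Sigma$ with $d(\ell,g\ell)\leq2\rho$ form finitely many double cosets of $\langle a\rangle$. By Scott's theorem \cite{Sco}, $\langle a\rangle$ is an intersection of finite-index subgroups of $\Sigma$. So some finite-index subgroup contains $\langle a\rangle$ and avoids the other double cosets in this finite list. Replace $\Sigma$ by this subgroup, and $H_0$ by its preimage. Call the sets $g\ell$, $g\in\Sigma$, \emph{lines}. Distinct lines are now more than $2\rho$ apart.

The image of $\ell$ in the new surface is a simple closed curve. It is non-trivial in homology because it projects homeomorphically onto $c$, and so it is non-separating. Therefore $\Sigma$ is transitive on the \emph{regions}, the components of the complement of the lines in $X$. The regions are the vertices of a tree whose edges are the lines. Let $\Omega$ and $s\Omega$, where $s\in\Sigma$, be the two regions bordering $\ell$. The stabiliser $F$ of $\Omega$ is a free group, being the fundamental group of a surface with boundary. It contains $a$ and $b:=s^{-1}as$.

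Intersection with a dual curve defines a homomorphism $\chi:\Sigma\to\Z$ with $\chi(a)=1$. Replacing $s$ by $a^{-\chi(s)}s$, we may assume that $\chi(s)=0$.

For a region $\Omega'$ and a line $\ell'$, define
\begin{align*}
V_{\Omega'}&:=\{v\in V(G)\mid p(v)\in\Omega'\}\cup\{u\in U\mid d(p(u),\Omega')\leq\rho\},\\
S_{\ell'}&:=\{u\in U\mid d(p(u),\ell')\leq\rho\}.
\end{align*}
These sets are permuted by $H_0$ according to $\pi$. Every edge of $G$ lies in some $V_{\Omega'}$: either its ends have the same image under $p$, or one of them lies in $U$ and is placed within $\rho$ of the other. A geodesic segment of length at most $\rho$ meets at most one line. Hence the sets $V_{\Omega'}$ of two distinct regions are disjoint unless the regions border a common line $\ell'$, in which case they intersect in $S_{\ell'}$.

\medskip\noindent\emph{Step 3: repairing the relation on one strip.}
As $F$ is free, there is a homomorphism $\iota:F\to H_0$ with $\pi\iota=\mathrm{id}$. Choose $\tilde s\in\pi^{-1}(s)$, and write $S:=S_\ell$. Both $t_1:=\iota(a)$ and $t_2:=\tilde s\,\iota(b)\,\tilde s^{-1}$ lie in $\pi^{-1}(a)$.

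The set $p(S)$ is a finite union of free $\langle a\rangle$-orbits. Let $S_0$ consist of the vertices of $S$ placed at a fixed set of representatives of these orbits, and let $S_i:=t_1^iS_0$. These sets are finite and $K$-invariant, they partition $S$, and $t_2S_i=S_{i+1}$. The restriction of $K$ to $S$ is compact, so Lemma~\ref{strip} provides $m\geq1$ and $k\in K$ such that $t_1^m$ and $k\,t_2^m\,k^{-1}$ agree on $S$.

We now replace $\tilde s$ by $k\tilde s$, and replace $\Sigma$, $F$, $a$, $b$ by
\[
\Sigma':=\chi^{-1}(m\Z),\qquad F\cap\Sigma',\qquad a^m,\qquad b^m.
\]
Since $\Sigma=\Sigma'\langle a\rangle$, the new group is still transitive on lines and on regions, and it contains $s$. In the new notation, $F$ is the stabiliser of $\Omega$ and $\langle a\rangle$ is the stabiliser of $\ell$. We have $as=sb$, and
\begin{equation}\label{rel}
\iota(a)\ \text{ and }\ \tilde s\,\iota(b)\,\tilde s^{-1}\ \text{ both preserve $S$, and they agree on $S$.}
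\end{equation}

\medskip\noindent\emph{Step 4: regluing.}
We construct a map $\theta:\Sigma\to H_0$ with $\pi\theta=\mathrm{id}$ such that, for every $g\in\Sigma$,
\begin{align}
\theta(gf)&=\theta(g)\,\iota(f) &&\text{for all } f\in F,\label{th1}\\
\theta(gs)\,\tilde s^{-1}x&=\theta(g)\,x &&\text{for all } x\in S.\label{th2}
\end{align}
The cosets $gF$ correspond to the regions $g\Omega$. Start with $\theta|_F:=\iota$, and proceed outwards along the tree of regions. When a line is crossed, write it as $g\ell$. It lies between $g\Omega$ and $gs\Omega$, and exactly one of $\theta(g),\theta(gs)$ has been defined. Define the other by $\theta(gs)=\theta(g)\tilde s$, and extend to its coset by \eqref{th1}.

Then \eqref{th2} holds for this $g$. The other elements giving the same line are of the form $ga^n$. For these, \eqref{th1}, \eqref{rel} and $a^ns=sb^n$ give, for $x\in S$,
\[
\theta(ga^ns)\,\tilde s^{-1}x=\theta(g)\,\tilde s\,\iota(b)^n\,\tilde s^{-1}x=\theta(g)\,\iota(a)^nx=\theta(ga^n)\,x.
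\]
So \eqref{th2} holds for all elements of $\Sigma$.

For $h\in\Sigma$, define $\hat h:V(G)\to V(G)$ by
\[
\hat h:=\theta(hg)\,\theta(g)^{-1}\quad\text{on }V_{g\Omega}.
\]
By \eqref{th1}, this does not depend on the choice of $g$ in its coset of $F$. It remains to check the overlaps $V_{g\Omega}\cap V_{gs\Omega}=S_{g\ell}=\theta(g)S$. A vertex there has the form $\theta(g)x=\theta(gs)\tilde s^{-1}x$ with $x\in S$. The two definitions send it to $\theta(hg)x$ and to $\theta(hgs)\tilde s^{-1}x$, and these coincide by \eqref{th2}.

Thus $\hat h$ is well defined, and it maps $V_{g\Omega}$ onto $V_{hg\Omega}$. The defining formula now shows that $h\mapsto\hat h$ is an action of $\Sigma$ on $V(G)$. On each $V_{g\Omega}$, the map $\hat h$ agrees with an element of $\pi^{-1}(h)$. Since each edge lies in one of these sets, $\hat h$ is an automorphism of $G$. It also follows that $\hat h$ preserves $U$, and that $p(\hat hv)=h\,p(v)$ for every vertex $v$.

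As $\Sigma$ acts freely on $X$, it acts freely on $V(G)$, so its image in $H$ is a discrete copy of $\Sigma$. It has finitely many orbits on $U$, because it has finitely many orbits on $p(U)$ and $p|_U$ has finite fibres. Vertex stabilisers are compact, so this copy is cocompact in $H$.
\end{proof}

\subsection{Assembling the lattices}

Unimodularity enters only in the next proposition. Its proof adapts the counting argument of Bass \& Kulkarni \cite{BK}, who treat compact vertex stabilisers.

\begin{proposition}\label{assemble}
Let $\Gamma$ be a unimodular, totally disconnected, locally compact group. Suppose that $\Gamma$ acts without inversions on a tree $T$ that has at least one edge, with finitely many orbits of edges and with compact open edge stabilisers. If each $\Gamma_t$ contains a torsion-free uniform lattice $\Lambda_t$, then $\Gamma$ contains a uniform lattice which is a free product of finitely many groups, each isomorphic to $\Z$ or to some $\Lambda_t$.
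\end{proposition}

\begin{proof}
Choose a finite subtree $T_0$ containing exactly one vertex from each orbit. Represent the orbits of edges that do not meet $E(T_0)$ by edges $e_1,\dots,e_q$, where $e_i$ joins $t_i$ to $g_it_i'$ for some $t_i,t_i'\in V(T_0)$ and $g_i\in\Gamma$. By Bass--Serre theory \cite{Ser}, $\Gamma$ has the following presentation. It is generated by the groups $\Gamma_t$, $t\in V(T_0)$, and the elements $g_i$. For each edge $e=tt'$ of $T_0$, the copies of $\Gamma_e$ in $\Gamma_t$ and $\Gamma_{t'}$ are identified. For each $i$, the element $g_i$ conjugates $g_i^{-1}\Gamma_{e_i}g_i\leq\Gamma_{t_i'}$ to $\Gamma_{e_i}\leq\Gamma_{t_i}$. We use this to build an action of $\Gamma$ on a set $Y$.

Let $\mu$ be a Haar measure on $\Gamma$. A compact open subgroup $C$ of $\Gamma_t$ acts on $\Gamma_t/\Lambda_t$ with finitely many orbits. The action is free, because $C$ meets each conjugate of $\Lambda_t$ in a finite torsion-free group. If $C'\leq C$ is open, then each $C$-orbit splits into $[C:C']$ orbits of $C'$. Hence the number
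\[
v_t:=\mu(C)\,|C\backslash\Gamma_t/\Lambda_t|
\]
does not depend on $C$. Any two compact open subgroups of $\Gamma$ are commensurable, so the ratios of the $v_t$ are rational. Choose positive integers $n_t$, $t\in V(T_0)$, such that all the products $n_tv_t$ have the same value $v$. Let $Y_t$ be the disjoint union of $n_t$ copies of $\Gamma_t/\Lambda_t$. Every compact open $C\leq\Gamma_t$ acts freely on $Y_t$ with $v/\mu(C)$ orbits.

If $e=tt'$ is an edge of $T_0$, then $Y_t$ and $Y_{t'}$ are free $\Gamma_e$-sets with equally many orbits, so they are isomorphic. Fix one isomorphism for each such edge, and use these to identify all the $Y_t$ with one set $Y$.

For each $i$, the group $\Gamma_{e_i}$ now has two free actions on $Y$. One comes from its inclusion in $\Gamma_{t_i}$, and the other from the map $x\mapsto g_i^{-1}xg_i\in\Gamma_{t_i'}$. By unimodularity $\mu(g_i^{-1}\Gamma_{e_i}g_i)=\mu(\Gamma_{e_i})$, so the two actions have equally many orbits. Let $g_i$ act on $Y$ as an isomorphism from the second action to the first. All the relations hold, so $\Gamma$ acts on $Y$.

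Let $\Lambda$ be the stabiliser of a point of $Y$. Every edge stabiliser $\Gamma_e$ acts freely on $Y$ with finitely many orbits. So $\Lambda\cap\Gamma_e$ is trivial and $\Gamma_e\backslash\Gamma/\Lambda$ is finite, which means that $\Lambda$ is a uniform lattice. It also means that $\Lambda$ acts on $T$ with trivial edge stabilisers and finitely many orbits of edges. Its vertex stabilisers are conjugates of the $\Lambda_t$, so it is a free product of the stated form \cite{Ser}.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
We have seen that periodic graphs are unimodular. Conversely, suppose that $\Gamma=\Aut(G)$ is unimodular, and apply Theorem~\ref{decomp}. Each $\Gamma_t$ is open, and hence closed. If $V_t$ is finite, then $\Gamma_t$ is compact, and we let $\Lambda_t$ be the trivial group.

Suppose that $V_t$ is infinite. Two distinct parts meet in a subset of an adhesion set, which is finite, so $\Gamma_t$ is the whole setwise stabiliser of $V_t$. The neighbours in $V_t$ of any component of $G-V_t$ lie in a single adhesion set. The group $\Gamma_t$ acts properly and cocompactly on the connected graph $G[V_t]$, so it is compactly generated and quasi-isometric to $\EE^2$ or $\HH^2$. By Theorem~\ref{rigid}, Proposition~\ref{surface} applies with $U=V_t$. It provides a surface group $\Lambda_t$ which is a uniform lattice in $\Gamma_t$.

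If $T$ has only one vertex $t$, let $\Lambda:=\Lambda_t$. Otherwise let $\Lambda$ be given by Proposition~\ref{assemble}. In both cases $\Lambda$ is a uniform lattice of $\Gamma$, and a free product of finitely many surface groups and infinite cyclic groups. It is torsion-free, so it acts freely on $V(G)$ with finitely many orbits.
\end{proof}

Neither hypothesis can be dropped. Trofimov's grandparent graph (see \cite[Chapter~8]{LP}) is quasi-isometric to a tree and is not unimodular. For coarse planarity, we combine a construction of de la Salle \& Tessera with a counting argument.

\begin{proposition}\label{H4}
There is a unimodular vertex-transitive graph which is quasi-isometric to $\HH^4$ and is not periodic.
\end{proposition}

\begin{proof}
By \cite{JNW}, there is a closed orientable hyperbolic 4-manifold $M$ with $\pi_1(M)=N\rtimes\Z$ and $N$ finitely generated. The mod 2 homology groups of the infinite cyclic cover are modules over $\mathbb F_2[t^{\pm1}]$. The alternating sum of their ranks is the Euler characteristic of $M$, which is positive, and the ranks in degrees 0 and 4 vanish. So the rank in degree 2 is positive, and $H^2(N,\Z/2\Z)$ is infinite.

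Now let $Q$ be any finitely presented group which is a semidirect product with a finitely generated normal factor $N$, such that $N$ has an element of infinite order and $H^2(N,\Z/2\Z)$ is infinite. De la Salle \& Tessera \cite[Section~1.2]{dlST} construct continuum many pairwise non-isomorphic vertex-transitive graphs quasi-isometric to $Q$. Their automorphism groups are extensions of discrete groups by compact groups, so the graphs are unimodular. We take $Q=\pi_1(M)$.

A group acting freely with finitely many orbits on one of these graphs is quasi-isometric to $Q$, so it is finitely presented. There are countably many finitely presented groups, and each acts in this way on only countably many graphs. Hence only countably many of the graphs are periodic.
\end{proof}

\section{Colourings}

\subsection{Finite quotients and periodic colourings}

\begin{proof}[Proof of Corollary~\ref{finite}]
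Let $\Lambda$ be provided by Theorem~\ref{main}, and let $W$ be a set of representatives of its vertex orbits. Only finitely many non-trivial elements of $\Lambda$ move a vertex of $W$ a distance of at most $2r+1$. Being a free product of residually finite groups, $\Lambda$ is residually finite, so it has a normal finite-index subgroup $\Lambda'$ that avoids these elements. By normality, each non-trivial element of $\Lambda'$ moves every vertex further than $2r+1$. Thus $G\to G/\Lambda'$ is the desired covering.

For $r\geq 1$, no edge has both ends in the same $\Lambda'$-orbit. So the orbits are the classes of a periodic proper colouring. Ordering the colours and directing each edge towards its larger colour gives a periodic orientation.
\end{proof}

\subsection{Perfect matchings}

A $k$-edge-colouring of a $k$-regular graph is the same as a decomposition into $k$ perfect matchings. Regular bipartite graphs have one, by K\H{o}nig's theorem and compactness.

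We will use Vizing's theorem and Vizing's Adjacency Lemma (see \cite{SSTF}). The latter concerns a finite graph $J$ of maximum degree $k$ which is not $k$-edge-colourable. It states that if $J-uv$ is $k$-edge-colourable for an edge $uv$, then $v$ has at least $k-d_J(u)+1$ neighbours of degree $k$ in $J$.

\begin{lemma}\label{levels}
Let $G$ be a $k$-regular graph, let $g:V(G)\to\R$, and let $\alpha\geq\beta\geq1$. Suppose that each vertex $v$ has $\alpha$ neighbours at which $g$ equals $g(v)+1$, has $\beta$ neighbours at which it equals $g(v)-1$, and that $g$ equals $g(v)$ at its remaining neighbours. Then $G$ is $k$-edge-colourable.
\end{lemma}

\begin{proof}
If not, then by compactness there is a minimal finite subgraph $J$ that is not $k$-edge-colourable. It has no isolated vertices, and its maximum degree is $k$ by Vizing's theorem. Call the vertices of $J$ at which $g$ is largest \emph{top} vertices. They have degree at most $k-\alpha$ in $J$.

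Suppose that an edge $uv$ of $J$ joins two top vertices. By the Adjacency Lemma, $v$ has at least $\alpha+1$ neighbours of degree $k$ in $J$. None of them is a top vertex, so there are at most $\beta$ of them, a contradiction.

Hence a top vertex $v$ has $d_J(v)\leq\beta$, and it has a neighbour $w$ in $J$ with $g(w)=g(v)-1$. By the Adjacency Lemma, $w$ has at least $k-\beta+1$ neighbours of degree $k$ in $J$. But each of the $\alpha$ higher neighbours of $w$ is either a top vertex or outside $J$. So there are at most $k-\alpha$ such neighbours, again a contradiction.
\end{proof}

Following Grimmett \& Li \cite{GL}, we call a function $h:V(G)\to\R$ \emph{skew-difference-invariant} under $\Gamma\leq\Aut(G)$ if for each $\gamma\in\Gamma$ there is $\sigma(\gamma)\in\{-1,1\}$ such that $h(\gamma u)-h(\gamma v)=\sigma(\gamma)(h(u)-h(v))$ for all vertices $u,v$.

\begin{proposition}\label{skew}
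Let $G$ be a connected $k$-regular graph. If $G$ admits an unbounded function $h$ which is skew-difference-invariant under a vertex-transitive group $\Gamma$, then $G$ is $k$-edge-colourable.
\end{proposition}

\begin{proof}
Call an edge \emph{level} if $h$ has the same value at its ends. The map $\sigma$ is a homomorphism, and its kernel $\Gamma^+$ has one or two orbits of vertices.

Suppose first that there is one orbit. In this case we will not use connectedness or unboundedness, but only the existence of an edge that is not level. For $\delta>0$, let $E_\delta$ be the set of edges along which $h$ changes by $\pm\delta$. This set is $\Gamma^+$-invariant, so it forms a regular spanning subgraph. That subgraph is bipartite, by the parity of $\lfloor h/\delta\rfloor$. Fix $\delta$ with $E_\delta\neq\emptyset$. By transitivity, each vertex has the same numbers $\alpha,\beta\geq1$ of higher and lower neighbours in $E_\delta$. So Lemma~\ref{levels}, with $g=h/\delta$ or $g=-h/\delta$, decomposes the union of $E_\delta$ and the level edges into perfect matchings. Each of the other sets $E_{\delta'}$ decomposes by K\H{o}nig's theorem.

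Suppose now that $\Gamma^+$ has two orbits $A,B$. They are interchanged by $\Gamma\setminus\Gamma^+$, so $G[A]$ and $G[B]$ are isomorphic, and the $A$--$B$ edges form a regular bipartite graph. If $G[A]$ has an edge that is not level, then the previous paragraph decomposes $G[A]$ and $G[B]$ into perfect matchings, and we are done.

So assume that all edges inside $A$ and inside $B$ are level. For $\delta\in\R$, let $F_\delta$ be the set of edges $xy$ with $x\in A$, $y\in B$ and $h(y)-h(x)=\delta$. An element of $\Gamma\setminus\Gamma^+$ interchanges $A,B$ and also reverses the differences of $h$. Hence $F_\delta$ is $\Gamma$-invariant, and so it forms a regular bipartite graph.

If only one $F_\delta$ were non-empty, then $h-\delta\mathbf 1_B$ would be constant, contrary to $h$ being unboundeded. Hence there are perfect matchings $M_1\subseteq F_{\delta_1}$ and $M_2\subseteq F_{\delta_2}$ with $\delta_1\neq\delta_2$. The function
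\[
g:=\frac{2h-(\delta_1+\delta_2)\mathbf 1_B}{\delta_2-\delta_1}
\]
increases by 1 from $A$ to $B$ along $M_2$, and decreases by 1 from $A$ to $B$ along $M_1$. Thus Lemma~\ref{levels} applies to $G[A]\cup G[B]\cup M_1\cup M_2$ with $\alpha=\beta=1$. The remaining edges form a regular bipartite graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colour}]
It suffices to find a function as in Proposition~\ref{skew}.

If $G$ is 2-ended, then by \cite[Theorem~1.1]{GW} it has a non-constant Lipschitz harmonic function $h$, which is unique up to additive and multiplicative constants. Automorphisms preserve the Lipschitz constant, so $h$ is skew-difference-invariant under $\Aut(G)$. It is unbounded because $G$ is recurrent.

If $G$ is not unimodular, let $h(v)$ be the logarithm of the left Haar measure of the stabiliser of $v$. An automorphism changes $h$ by an additive constant, namely the logarithm of its modulus up to sign. This constant is non-zero for some automorphism, so $h$ is unbounded.

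In the remaining case the group acts on $\R$ by isometries with unbounded orbits, and we let $h(x):=x\cdot0$.
\end{proof}

\section{2-ended vertex-transitive graphs which are not $n$-Cayley}

In this section we prove Theorem~\ref{unbounded}. The group $\PSL_2(\Z)\cong\Z/2\Z*\Z/3\Z$ has free factors generated by
\[
a=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\quad\text{and}\quad b=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.
\]
Conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is an automorphism $x\mapsto x^*$ with $a^*=a$ and $b^*=b^{-1}$. Let $A:=\langle a\rangle$. By the normal form for free products, the eleven cosets
\begin{equation}\label{cosets}
A,\quad a^ibA,\quad a^ib^2A,\quad a^ib^2abA,\quad a^ibab^2A,\quad a^ibababA\qquad(i\in\{0,1\})
\end{equation}
are distinct. They remain distinct in $P:=\PSL_2(\Z/p\Z)$ for every sufficiently large prime $p$. Fix such a prime $p\geq5$, so that $P$ is simple. From now on $a$, $b$, $A$ and $*$ refer to $P$.

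Let $D$ be the digraph with vertex set $P/A\times\Z$ that has an arc $e(x,j)$ from $(xA,j)$ to $(xbA,j+1)$ for each $(x,j)\in P\times\Z$. By \eqref{cosets}, each vertex has two distinct out-neighbours and two distinct in-neighbours. Split each vertex $v$ of $D$ into two vertices $v^-,v^+$ joined by an edge, and replace each arc from $u$ to $v$ by an edge $u^+v^-$. Call the resulting cubic graph $G_3$. For $k\geq4$, let $G_k$ be the cartesian product of $G_3$ with the complete graph $K_{k-2}$, which is $k$-regular.

\begin{claim}
Each $G_k$ is connected, 2-ended and vertex-transitive.
\end{claim}

\begin{proof}
It suffices to consider $k=3$. The group $P\times\Z$ acts on $D$ by left multiplication, transitively on vertices. The map $(xA,j)^\pm\mapsto(x^*A,-j)^\mp$ is a further automorphism of $G_3$, so $G_3$ is vertex-transitive.

The stabiliser of the component of $(A,0)$ in $D$ contains $(a,0)$ and $(b,1)$. Hence it contains the elements $(b^iab^{-i},0)$, which generate a non-trivial normal subgroup of $P\times\{0\}$. As $P$ is simple, $(a,0)$ and $(b,1)$ generate $P\times\Z$. Thus $G_3$ is connected. It is 2-ended because $\Z$ acts on it freely with finitely many orbits.
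\end{proof}

\begin{claim}\label{stab}
The vertex stabilisers of $\Aut(G_k)$ have order at most $2\,(k-3)!$.
\end{claim}

\begin{proof}
Define $h((xA,j)^\pm):=3j\pm1$. The increments of $h$ at a vertex are either $-2,1,1$ or $2,-1,-1$, so $h$ is a Lipschitz harmonic function on $G_3$. It lifts to one on $G_k$, whose level edges are exactly the edges of the copies of $K_{k-2}$.

Let $z\in\Aut(G_k)$ fix a vertex. By \cite[Theorem~1.1]{GW}, $h\circ z$ equals $\pm h$ plus a constant. Comparing values and increments at the fixed vertex gives $h\circ z=h$. Thus $z$ permutes the copies of $K_{k-2}$ and induces an automorphism of $G_3$. The latter preserves the edges $v^-v^+$ and the direction of increase of $h$, so it comes from an automorphism of $D$. By connectedness, $z$ is determined by this automorphism of $D$ together with its action on the copy of $K_{k-2}$ containing the fixed vertex. There are at most $(k-3)!$ choices for that action. As $D$ has out-degree 2, it remains to show that an automorphism of $D$ fixing an arc is trivial.

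The eight directed paths of length 3 starting at $(xA,j)$ end at the vertices
\[
(xa^{i_1}ba^{i_2}ba^{i_3}bA,\ j+3),\qquad i_1,i_2,i_3\in\{0,1\}.
\]
By \eqref{cosets}, exactly two of them share their final vertex, namely those with $i_2=i_3=0$. So each arc $e(x,j)$ is the first arc of exactly one directed path of length 3 which has the same ends as another such path. The second arc of this path is $e(xb,j+1)$.

Consequently, every automorphism of $D$ commutes with the permutation $e(x,j)\mapsto e(xb,j+1)$ of the arcs. It also commutes with the permutation $e(x,j)\mapsto e(xa,j)$, which exchanges the two arcs leaving each vertex. These two permutations generate a group that is transitive on arcs, since $(a,0)$ and $(b,1)$ generate $P\times\Z$. Hence an automorphism that fixes one arc fixes all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unbounded}]
Take $p>2\,(k-3)!\,n$, and suppose that $\Lambda\leq\Aut(G_k)$ acts freely with $m\leq n$ orbits. The index of $\Lambda$ in $\Aut(G_k)$ is $m$ times the order of a vertex stabiliser, which is less than $p$ by Claim~\ref{stab}. So $\Lambda\cap P$ has index less than $p$ in $P$. A simple group with an element of order $p$ has no non-trivial action on fewer than $p$ points, and therefore $P\leq\Lambda$. But $a\in P$ is a non-trivial automorphism that fixes a vertex, a contradiction.
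\end{proof}

\section{Further problems}\label{open}

Theorem~\ref{main} and Proposition~\ref{H4} leave a gap between dimensions 2 and 4. In dimension 3 one would have to cut along a slab that resembles a plane, and we have no analogue of Lemma~\ref{strip} for such slabs.

\begin{problem}
Is every quasi-transitive graph that is quasi-isometric to $\HH^3$ periodic?
\end{problem}

The groups provided by Theorem~\ref{main} act freely, but can have many orbits. One could instead ask for a single orbit and allow finite stabilisers.

\begin{problem}
Does every vertex-transitive graph that is quasi-isometric to $\HH^2$ admit a vertex-transitive group of automorphisms with finite vertex stabilisers?
\end{problem}

Finally, Theorem~\ref{colour} reduces the following to unimodular graphs with one end or infinitely many ends.

\begin{problem}
Is every infinite, connected, $k$-regular, vertex-transitive graph $k$-edge-colourable?
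\end{problem}

\end{document}
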